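\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohtilde}{\tilde{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{Dynamic Interval Scheduling, Simpler and Faster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Dynamic Interval Scheduling, intervals are inserted and deleted, and after every change we want to know how many of them can be executed on $m$ machines. Gawrychowski and Pokorski [ICALP 2022] achieved amortized update time $\Ohtilde(n^{1/3})$ for one machine and $\Ohtilde(n^{1-1/m})$ for any constant number $m\ge 2$ of machines.

We give a short proof of their theorem. Both of our structures consist of tables stored in a fixed binary tree, and each rests on one elementary lemma. The bounds that come out are also stronger: the amortized update time is polylogarithmic for one machine, and $\Ohtilde(\sqrt n)$ for every constant number of machines.
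\end{abstract}

\section{Introduction}

An instance of \textsc{Interval Scheduling} is a set $S$ of $n$ jobs, each occupying a fixed interval of time. A machine can execute any set of pairwise disjoint jobs, and we ask for the largest number $\alpha_m(S)$ of jobs that $m$ machines can execute together. For $m=1$, the textbook greedy algorithm is optimal: scan the intervals by increasing end, and accept each one that starts after the last accepted one has ended~\cite{KT}.

In \textsc{Dynamic Interval Scheduling} (DIS), the set $S$ is initially empty and changes by insertions and deletions, and $\alpha_m(S)$ must be reported after each of them. A single update can replace the entire optimal schedule, so a fast structure has to obtain the value without listing the jobs.

\subsection{Previous work}

Gavruskin et al.~\cite{GKKL} solved DIS on one machine in polylogarithmic amortized time when no interval contains another. For arbitrary intervals, polylogarithmic bounds were obtained for $(1+\epsilon)$-approximation by Henzinger, Neumann and Wiese~\cite{HNW} and by Compton, Mitrovi\'c and Rubinfeld~\cite{CMR}.

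The first sublinear exact structures for the general problem are due to Gawrychowski and Pokorski~\cite{GP}. They cut $S$ into parts and let the greedy algorithm jump over one part at a time. For $m=1$, each part maintains its inclusion-minimal intervals under deletions and keeps their greedy successors in a binarized top tree. Recent insertions wait in a buffer, which is tied to that tree by two-dimensional range searching. For $m=2$ they classify the states of the greedy algorithm and the transitions between them. For $m\ge3$ they use a second classification, based on compressible states. They also show that polylogarithmic time is possible on one machine with only insertions or only deletions, and they prove a conditional lower bound for weighted jobs, which we do not revisit. We know of no other proof of their upper bounds and of no improvement to them.

\subsection{Our contribution}

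We give a new proof of the main theorem of~\cite{GP}. As in that paper, $m$ is a constant and $\Ohtilde$ hides polylogarithmic factors.

\begin{theorem}\label{thm:main}
For every $m\ge1$, DIS on $m$ machines can be solved in $\Ohtilde(\max(n^{1/3},n^{1-1/m}))$ amortized time per update.
\end{theorem}

The case $m=1$ follows from Theorem~\ref{thm:one}, which gives time $\Oh(\log^9 n)$. All cases $m\ge2$ follow at once from Theorem~\ref{thm:many}, which gives time $\Oh(m^2\sqrt n\log^3 n)$. Both structures are deterministic, and we make no attempt to save logarithms.

The proof needs no dynamic trees, range searching, maintenance of minimal intervals, or classification of greedy states. Its only tools are balanced search trees and list labeling, and the latter serves just to turn the endpoints into small integers.

\subsection{Techniques and ideas}

For one machine, we encode the state of the greedy algorithm as a single integer. A group of intervals then acts on states as a nondecreasing step function, which we store explicitly. The main observation is that a deletion destroys only a few steps and an insertion creates only a few. An alternating sequence of updates could still create and destroy many steps repeatedly. To prevent this, we group the intervals into levels by age, so that each stored function sees one batch of insertions followed only by deletions.

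Separating old intervals from recent ones is already the purpose of the buffer in~\cite{GP}. Our levels come from the logarithmic method of Bentley and Saxe~\cite{BS}. Bounding what deletions create by the little they destroy, and combining this with levels, is an idea from dynamic shortest paths, due to Demetrescu and Italiano~\cite{DI} and Thorup~\cite{Thorup}.

For multiple machines, we keep the division into parts from~\cite{GP} but do not simulate the greedy algorithm, whose state consists of $m$ times. We evaluate a dual recurrence whose state is a single time. It is a form of Greene's min--max theorem~\cite{Greene} for interval orders, and we prove it directly. The recurrence branches, but only $m$ branches ever need to be kept.

\section{Interval scheduling on one machine}
\label{sec:one}

We begin with conventions shared by both structures. Equal endpoints are ordered with ends before starts, and otherwise by time of insertion. This preserves disjointness of open intervals, so we may treat all intervals as closed, with distinct endpoints. To make the endpoints integers we use list labeling.

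\begin{fact}[Itai, Konheim and Rodeh~\cite{IKR}]\label{fact:labels}
Given $N$, one can process $N$ online insertions into an initially empty ordered list, while maintaining integer labels from $[1,\Oh(N)]$ that strictly increase along the list. The algorithm is deterministic, and its total time and number of label changes are $\Oh(N\log^2N)$.
\end{fact}

We work in epochs. An epoch that begins with $n$ intervals lasts for $\lfloor n/2\rfloor+1$ updates, and starts by inserting these $n$ intervals into an empty structure. All endpoints seen during the epoch are labeled using Fact~\ref{fact:labels}. When labels change, we delete all affected intervals and then reinsert them with their new labels. Thus it suffices to solve the following problem.

\begin{quote}
Given a power of two $U=\Theta(n)$ and a bound $T=\Theta(n\log^2n)$, process at most $T$ updates to an initially empty set $S$, whose endpoints are at all times distinct integers in $[1,U)$.
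\end{quote}
The total cost is charged to the $\Omega(n)$ updates of the preceding epoch. The first epoch has constant cost.

Fix a perfect binary tree with leaves $0,\dots,U-1$. For a node $v$, let $S_v$ consist of the intervals of $S$ whose end is a leaf in the subtree of $v$. Updating an interval $[s,f]$ changes $S_v$ only on the path from the leaf $f$ to the root. For sets of intervals, we write $A\prec B$ if every end in $A$ is smaller than every end in $B$. If $v$ has left child $\ell$ and right child $r$, then $S_v=S_\ell\cup S_r$ and $S_\ell\prec S_r$.

The rest of this section proves the following.

\begin{theorem}\label{thm:one}
DIS on one machine can be solved in $\Oh(\log^9n)$ amortized time per update.
\end{theorem}

\subsection{Staircases}

\begin{definition}
A \emph{staircase} is a nondecreasing function $F\colon\Z\to\Z$ with $F(z+U)=F(z)+U$ for all $z$, or the constant function $\infty$. Its \emph{pieces} are the maximal subranges of $[0,U)$ on which it is constant.
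\end{definition}

With the convention $F(\infty)=\infty$, staircases are closed under composition and pointwise minimum. To an interval $I=[s,f]$ we assign the staircase
\[
  \sigma_I(z)=f+U\left\lfloor\frac{z-s}{U}\right\rfloor .
\]
For any set $C$ of intervals, disjoint or not, let $\sigma_C$ apply the maps $\sigma_I$, $I\in C$, in order of increasing end. In particular, $\sigma_\emptyset$ is the identity. Since $|\sigma_I(z)-z|<U$, all finite values that we compute have $\Oh(\log n)$ bits.

\begin{lemma}\label{lem:greedy}
If $z^*=\min_{C\subseteq S}\sigma_C(0)$, then $\alpha_1(S)=-\lfloor z^*/U\rfloor$.
\end{lemma}
\begin{proof}
When the greedy algorithm has accepted $c$ intervals, the last of which ends at $x$, encode its state as $z=x-cU$. Initially $x=c=0$. Let $I=[s,f]$ be the next interval scanned, so that $x<f$. If $x<s$, then $I$ is accepted and the new state is $f-(c+1)U=\sigma_I(z)<z$. Otherwise $I$ is rejected, and $\sigma_I(z)=f-cU>z$. In both cases the new state is $\min(z,\sigma_I(z))$.

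Nondecreasing maps commute with minima. By induction, the state after scanning a prefix $P$ of $S$ is therefore $\min_{C\subseteq P}\sigma_C(0)$, and the final state is $z^*$.
\end{proof}

\subsection{Levels}

Let $L=\lfloor\log_2T\rfloor+1=\Oh(\log n)$. Every interval has a \emph{level} in $\{0,\dots,L-1\}$, to be chosen in Section~\ref{sec:updates}. The level of a nonempty set is the smallest level of its members, and the empty set has level $L$. For a set $A$ of intervals and $0\le i\le L$, define the staircase
\[
  F^i_A(z)=\min\{\sigma_C(z) : C\subseteq A \text{ has level } i\},
\]
where $\min\emptyset=\infty$. Thus $F^L_A$ is the identity, and $z^*=\min_iF^i_S(0)$. If $A\prec B$, then splitting $C$ into $C\cap A$ and $C\cap B$ and using monotonicity gives
\begin{equation}\label{eq:compose}
  F^i_{A\cup B}(z)=\min_{j,k\,:\,\min(j,k)=i}F^k_B\bigl(F^j_A(z)\bigr).
\end{equation}

The key lemma says that one interval is responsible for only a few values modulo $U$.

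\begin{lemma}\label{lem:key}
Let $I=[s,f]\in A$, and let $B$ consist of the intervals of $A$ that end after $f$. If $F^i_A(z)\ne F^i_{A\setminus\{I\}}(z)$, then for some $k$ the values $F^i_A(z)$ and $F^k_B(f)$ are finite and congruent modulo $U$.
\end{lemma}
\begin{proof}
We have $F^i_A(z)<F^i_{A\setminus\{I\}}(z)$, so $F^i_A(z)=\sigma_C(z)$ for a set $C\subseteq A$ of level $i$ that contains $I$. In the evaluation of $\sigma_C(z)$, the value just after applying $\sigma_I$ is $f+tU$ for some integer $t$. Hence $\sigma_C(z)=\sigma_{C\cap B}(f)+tU$.

Let $k$ be the level of $C\cap B$. Replacing $C\cap B$ by another subset of $B$ of level $k$ changes neither $t$ nor the level of $C$. Since $C$ attains the minimum, $\sigma_{C\cap B}(f)=F^k_B(f)$.
\end{proof}

\subsection{Tables}

For every node $v$ and every $i<L$, the \emph{table} $(v,i)$ stores the pieces of $F^i_{S_v}$ and their values in a balanced search tree. It lets us evaluate $F^i_{S_v}$ at any integer in $\Oh(\log n)$ time. The tables are initialized in $\Oh(UL)$ time, and by Lemma~\ref{lem:greedy} those at the root give $\alpha_1(S)$ in $\Oh(\log^2n)$ time.

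An \emph{elementary operation} adds or removes one interval $I=[s,f]$ of a given level. It repairs all $\Oh(\log^2n)$ tables on the path from the leaf $f$ to the root, from the bottom up.

\begin{lemma}\label{lem:repair}
Let $(v,i)$ be one of these tables, and let $p^+$ and $p^-$ be its numbers of pieces with and without $I$. Then $p^+\le p^-+\Oh(\log n)$, and the table can be repaired in $\Oh\bigl((\log n+|p^+-p^-|)\log^3n\bigr)$ time.
\end{lemma}
\begin{proof}
Let $A=S_v\cup\{I\}$, $F^+=F^i_A$ and $F^-=F^i_{A\setminus\{I\}}$. The old one of these staircases is in the table. The new one can be evaluated in $\Oh(\log^2n)$ time from the repaired tables of the children by~\eqref{eq:compose}, or directly if $v$ is a leaf. So a binary search on either of them costs $\Oh(\log^3n)$. If $F^+=\infty$, then $F^-=\infty$ and there is nothing to do.

The set $B$ of Lemma~\ref{lem:key} is the union of the sets $S_u$ over the $\Oh(\log n)$ right children $u$ hanging off the path from $f$ to $v$. Starting from the empty set and appending these sets from left to right by~\eqref{eq:compose}, we compute $F^0_B(f),\dots,F^L_B(f)$ in $\Oh(\log^4n)$ time.

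Call a piece of $F^+$ \emph{critical} if its value is congruent modulo $U$ to a finite $F^k_B(f)$. On $[0,U)$ the values of $F^+$ lie between $F^+(0)$ and $F^+(0)+U$, so each residue allows at most two values. Hence there are $q\le2(L+1)$ critical pieces, and $\Oh(\log n)$ binary searches find them. By Lemma~\ref{lem:key}, $F^+$ and $F^-$ agree on the rest of $[0,U)$.

Divide each critical piece into maximal ranges on which $F^-$ is constant, and let $d$ be the total number of these ranges. Together with the $p^+-q$ noncritical pieces, they partition $[0,U)$ into ranges on which $F^-$ is constant. Two neighboring ranges can have the same value only if they meet at a boundary of a critical piece, and there are at most $2q$ such boundaries. Therefore $p^-\ge(p^+-q+d)-2q$, that is,
\[
  p^++d\le p^-+3q .
\]
This proves the first claim, and also shows that $d\le|p^+-p^-|+3q$.

To repair the table, traverse each critical piece from left to right and list the constant ranges of the new staircase, using one binary search for each. Overwrite the table on the critical pieces, trimming old entries that stick out and merging neighbors of equal value. This takes $\Oh(q+d)$ binary searches and search tree operations.
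\end{proof}

\subsection{Updates}
\label{sec:updates}

A deletion is a single elementary operation. For the $t$-th insertion, let $2^i$ be the largest power of two dividing $t$. We first remove all intervals of levels below $i$. Then we add them back, together with the new interval, as one \emph{batch} at level $i$.

Level $i$ is empty before this batch. Indeed, either $t=2^i$ or insertion number $t-2^i$ emptied it, and the insertions since then used only lower levels. Consequently:
\begin{equation}\label{eq:empty}
  \text{when a batch at level $i$ begins, all levels $0,\dots,i$ are empty.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For the analysis, remove all remaining intervals at the end. Intervals only move to higher levels, so there are $\Oh(T\log n)$ elementary operations.

Fix a table $(v,i)$ and let $p\ge1$ be its current number of pieces. Operations at levels below $i$ do not change $p$, and $p=1$ whenever level $i$ is empty. Consider a period from the start of a batch at level $i$ until level $i$ next becomes empty. By~\eqref{eq:empty}, the operations of this period that can change $p$ are the additions of that batch, followed by removals only.
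\begin{itemize}
\item During the additions, $p$ starts at $1$, so its total decrease is at most its total increase. By Lemma~\ref{lem:repair}, one addition increases $p$ by $\Oh(\log n)$ at most.
\item During the removals, $p$ ends at $1$, so its total increase is at most its total decrease. By Lemma~\ref{lem:repair}, one removal decreases $p$ by $\Oh(\log n)$ at most.
\end{itemize}
Thus $|p^+-p^-|$ is $\Oh(\log n)$ on average over the repairs of this table, and a repair takes $\Oh(\log^4n)$ time on average. There are $\Oh(T\log^3n)$ repairs in all, so an epoch costs $\Oh(T\log^7n)=\Oh(n\log^9n)$.
\end{proof}

\section{Interval scheduling on multiple machines}
\label{sec:many}

From Section~\ref{sec:one} we keep only the opening conventions: the epochs, the integer endpoints and the binary tree.

\begin{theorem}\label{thm:many}
DIS on $m$ machines can be solved in $\Oh(m^2\sqrt n\log^3n)$ amortized time per update.
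\end{theorem}

Write $\alpha=\alpha_m$. Call a set of intervals \emph{feasible} if no point lies in more than $m$ of them. These are exactly the sets that $m$ machines can execute, as we can take the jobs by increasing start and give each to any idle machine. Let $A_{>x}$ denote the intervals of $A$ that start after $x$, so that $A_{>0}=A$.

\subsection{A recurrence}

The following proof uses the greedy algorithm of~\cite{CL,FN} with time reversed, and establishes its optimality along the way.

\begin{lemma}\label{lem:rec}
If $I=[s,f]$ has the smallest end in $A$, then
\[
  \alpha(A)=\min\bigl(1+\alpha(A\setminus\{I\}),\; m+\alpha(A_{>f})\bigr).
\]
\end{lemma}
\begin{proof}
The first term is clearly an upper bound on $\alpha(A)$. So is the second, because every interval of $A\setminus A_{>f}$ contains $f$.

Let $G(A)$ be obtained by scanning $A$ by decreasing start and keeping each interval that leaves the kept set feasible. We prove the formula together with $|G(A)|=\alpha(A)$, by induction on $|A|$. The latter is trivial for the empty set.

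If $m$ intervals of $G(A)$ contain $f$, then $|G(A)|=m+|G(A_{>f})|$, since $A_{>f}$ is scanned first. Otherwise no point of $I$ lies in $m$ intervals of $G(A)$, because every interval of $A$ that meets $I$ contains $f$. An interval is rejected exactly when one of its points already lies in $m$ kept intervals, and such a point must then be outside $I$. So $I$ is kept, and omitting it from the input changes no other decision. Hence $|G(A)|=1+|G(A\setminus\{I\})|$.

In both cases, by induction, $|G(A)|$ equals one of the two upper bounds. As $|G(A)|\le\alpha(A)$, both claims follow.
\end{proof}

\subsection{Summaries}

A summary records the result of unrolling the recurrence over a prefix of the input.

\begin{definition}
A \emph{summary} of $A$ is a finite set $\Sigma$ of integer pairs $(c,y)$, where each $y$ is $0$ or the end of an interval of $A$, such that
\[
  \alpha(A\cup R)=\min_{(c,y)\in\Sigma}\bigl(c+\alpha(R_{>y})\bigr)
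  \qquad\text{for every set $R$ with $A\prec R$.}
\]
It is \emph{short} if it has at most $m$ pairs.
\end{definition}

Taking $R=\emptyset$ shows that $\alpha(A)$ is the smallest $c$ in $\Sigma$. The empty set has the summary $\{(0,0)\}$. By Lemma~\ref{lem:rec}, a single interval $[s,f]$ has the summary $\{(1,0),(m,f)\}$.

\begin{lemma}\label{lem:prune}
Any summary $\Sigma$ of $A$ can be reduced to a short one in $\Oh(|\Sigma|+m)$ time.
\end{lemma}
\begin{proof}
Let $A\prec R$ and $(c,y)\in\Sigma$. Every interval of $R\setminus R_{>y}$ contains $y$, so
\[
  \alpha(R)-m\le\alpha(R_{>y})\le\alpha(R).
\]
Let $c_0$ be the smallest first coordinate in $\Sigma$. By these inequalities, a pair with $c\ge c_0+m$ never gives a smaller term than a pair with $c=c_0$, so we discard it. For each of the $m$ remaining values of $c$ we keep only the largest $y$, since $\alpha(R_{>y})$ is nonincreasing in $y$.
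\end{proof}

\begin{lemma}\label{lem:join}
Let $A\prec B$. Given a short summary $\Sigma$ of $A$, and a short summary $\Sigma_y$ of $B_{>y}$ for each $(c,y)\in\Sigma$, we can compute a short summary of $A\cup B$ in $\Oh(m^2)$ time.
\end{lemma}
\begin{proof}
If $A\cup B\prec R$, then
\begin{align*}
  \alpha(A\cup B\cup R)
  &=\min_{(c,y)\in\Sigma}\bigl(c+\alpha(B_{>y}\cup R_{>y})\bigr)\\
  &=\min_{(c,y)\in\Sigma}\ \min_{(c',y')\in\Sigma_y}\bigl(c+c'+\alpha(R_{>\max(y,y')})\bigr).
\end{align*}
So the at most $m^2$ pairs $(c+c',\max(y,y'))$ form a summary of $A\cup B$. Apply Lemma~\ref{lem:prune}.
\end{proof}

\subsection{An $\Ohtilde(n^{1/2})$-time algorithm for any constant number of machines}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Call a node \emph{small} if its subtree has at most $\sqrt U$ leaves. As $x$ varies, $(S_v)_{>x}$ ranges over only $|S_v|+1$ sets. Each small node $v$ stores a short summary of each of them, in an array sorted by $x$. The summary for any given $x$ is then found in $\Oh(\log n)$ time. Initializing the arrays takes $\Oh(U)$ time.

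At a leaf, we shorten the summaries of the empty set and of a single interval given above. At a node $v$ with children $\ell$ and $r$, we obtain the entry for $x$ from Lemma~\ref{lem:join} with $A=(S_\ell)_{>x}$ and $B=(S_r)_{>x}$. The required summaries are stored at the children, because $B_{>y}=(S_r)_{>\max(x,y)}$. One entry thus costs $\Oh(m^2\log n)$ time.

After an update of $[s,f]$, we rebuild the arrays of the small nodes on the path from the leaf $f$ to the root, from the bottom up. Since $|S_v|$ is at most the number of leaves in the subtree of $v$, a geometric sum bounds the number of rebuilt entries by $\Oh(\sqrt U)$.

The maximal small nodes divide $S$ into $\Oh(\sqrt U)$ parts. To compute the answer, start with the summary of the empty set and append the parts from left to right by Lemma~\ref{lem:join}. This yields a summary of $S$, and hence $\alpha(S)$.

Each of the at most $T=\Oh(n\log^2n)$ updates therefore takes $\Oh(m^2\sqrt n\log n)$ time, including the computation of the answer. Dividing the cost of the epoch by $\Omega(n)$ gives the claimed bound.
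\end{proof}

Since $\log^9n=\Oh(n^{1/3})$, and $\sqrt n\le n^{1-1/m}$ for $m\ge2$, Theorems~\ref{thm:one} and~\ref{thm:many} together prove Theorem~\ref{thm:main}.

\end{document}
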